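\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\otp}{\operatorname{otp}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\bd}{\aleph_0\text{-bd}}
\newcommand{\qedref}[1]{$\square_{\ref{#1}}$}

\title{Magidority and the least omitted color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Neria and Garti proved that the limit $\kappa_\omega$ of the Kleinberg sequence of a strong partition cardinal $\kappa$ is Magidor if $\kappa>\aleph_1$, and $\omega$-Magidor if $\kappa=\aleph_1$.
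We give a short proof of this theorem from a single application of $\kappa\rightarrow(\kappa)^\kappa_2$.
The proof yields full Magidority in both cases, and it works for the limit of any strictly increasing $\omega$-sequence of ultrapowers of $\kappa$ by measures over $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the Magidor partition property at singular cardinals, in set theory without the axiom of choice.

For $A\subseteq\lambda$, let $[A]^{\bd}$ be the family of countably infinite subsets of $A$ which are bounded in $\lambda$.
The cardinal $\lambda$ is \emph{Magidor} iff every coloring $c:[\lambda]^{\bd}\rightarrow\lambda$ omits a color on $[A]^{\bd}$ for some $A\subseteq\lambda$ of size $\lambda$.
If one colors only the bounded sets of order type $\omega$, one obtains the weaker notion of an \emph{$\omega$-Magidor} cardinal.
Coloring finite sets instead gives the familiar J\'onsson cardinals.
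Magidor cardinals were studied by Garti and Hayut in \cite{GH18}.

Under \textsf{AD}, such properties can be derived from strong partition cardinals.
To a strong partition cardinal $\kappa$, Kleinberg \cite{Kle77} attached a sequence of ultrapowers $\kappa=\kappa_1<\kappa_2<\cdots$, and he proved that its terms are J\'onsson and that its limit $\kappa_\omega$ is Rowbottom.
Ben-Neria and Garti \cite[Theorem 3.6]{BG25} showed that $\kappa_\omega$ is Magidor when $\kappa>\aleph_1$, and $\omega$-Magidor when $\kappa=\aleph_1$.
Their proof starts from infinite exponent partition relations at $\kappa_2$.
It represents the ordinals below each $\kappa_n$ by functions into $\kappa_2$, and codes countable sets by means of breaking functions and a push-up operator.
It then homogenizes $\aleph_1$ colorings at once, one for each pattern of order types.

We prove the theorem directly from $\kappa\rightarrow(\kappa)^\kappa_2$, without these ingredients.
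The point is that only one color has to be omitted, so the $\aleph_1$ colorings need not be made constant.
It is enough to stabilize a single ordinal, the least color which all of them miss.
The argument uses neither normality nor the way in which the different $\kappa_n$ are related, and it does not distinguish between $\kappa=\aleph_1$ and $\kappa>\aleph_1$.
In particular, it shows that $\aleph_\omega$ is Magidor under \textsf{AD}; compare \cite[Question 3.7]{BG25}.

Two of our devices are classical.
The first is cutting a subset of $\kappa$ into blocks and passing to an ultraproduct.
It goes back to Martin and Kleinberg (see \cite{Kle77} and \cite{Jac10}), and the large set in \cite[Proposition 3.5]{BG25} is also of this kind.
The second is coloring a set according to whether its two halves have the same value.
This is the usual way to increase the number of colors in a partition relation; see \cite[Section 2]{Cha20} and \cite[Lemma 3.3]{BG25}.
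Our contribution is to apply them to the least omitted color, in all the ultrapowers together.
We claim no priority for the consequence about $\aleph_\omega$.
To our recollection W.~Chan has also obtained it, but we have no reference and could not compare the arguments.
Nor were we able to consult the recent preprint \cite{Gar26} on the number of omitted colors.

The two remaining sections are arranged as follows.\\

\noindent
In \textbf{Section \ref{sec:ultrapowers}} we transfer the strong partition property of $\kappa$ to a partition relation for countably many ultrapowers of $\kappa$.\\

\noindent
In \textbf{Section \ref{sec:magidority}} we apply this relation to the least omitted color, and deduce that $\kappa_\omega$ is Magidor.

\section{Partition relations over ultrapowers}\label{sec:ultrapowers}

In this section we prove the one lemma that we need.
We first fix the setting.

Write $[X]^\gamma$ for the family of subsets of $X$ of order type $\gamma$.
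An uncountable cardinal $\kappa$ is a \emph{strong partition cardinal} iff every $P:[\kappa]^\kappa\rightarrow 2$ is constant on $[K]^\kappa$ for some $K\in[\kappa]^\kappa$.
Such a cardinal satisfies $\kappa\rightarrow(\kappa)^2_2$, so it is regular (see \cite[Section 2]{Cha20}).
A \emph{measure} is a $\sigma$-complete ultrafilter.
If $\UU$ is a measure over $\kappa$ and ${}^\kappa\kappa/\UU$ is well ordered, we denote its order type by $j_\UU(\kappa)$ and identify each class $[f]_\UU$ with an ordinal below $j_\UU(\kappa)$.

As in the proof of \cite[Proposition 3.5]{BG25}, we shall pick representing functions for countably many ordinals at a time.
Accordingly, \emph{we work in $\mathsf{ZF}$ with countable choice for families of subsets of $\kappa$}.
This principle follows from \textsf{DC}, the usual assumption in the theory of Kleinberg sequences.
It also follows from \textsf{AD} alone when $\kappa<\Theta$, which is the setting described in the introduction of \cite{BG25}.
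Indeed, \textsf{AD} gives countable choice for sets of reals and, by a theorem of Moschovakis, a surjection from $\mathbb{R}$ onto $\mathcal{P}(\kappa)$ (see \cite[\S\S 27--28]{Kan03}).

The ultraproduct of a sequence $b=(b_\alpha:\alpha\in\kappa)$ of bounded subsets of $\kappa$ is the set
\[
b/\UU=\{[f]_\UU: f(\alpha)\in b_\alpha\text{ for $\UU$-almost every }\alpha\}\subseteq j_\UU(\kappa).
\]
Its order type is given by
\begin{equation}\label{eq:otp}
\otp(b/\UU)=[\alpha\mapsto\otp(b_\alpha)]_\UU.
\end{equation}
To see this, send each $[g]_\UU$ below the right-hand side to the class of the function which picks, for almost every $\alpha$, the $g(\alpha)$th element of $b_\alpha$.
This map is increasing and onto $b/\UU$.

Our partition relation applies to countable unions of intervals.

\begin{definition}\label{defsimple} (Simple sequences) \newline
Let $H_n\subseteq\lambda_n$ for $n\in\omega$.
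A sequence $(x_n:n\in\omega)$ is \emph{simple} over $(H_n:n\in\omega)$ iff there is an array of ordinals $\xi_{ni},\eta_{ni}<\lambda_n$, for $n,i\in\omega$, such that
\[
x_n=H_n\cap\bigcup_{i\in\omega}[\xi_{ni},\eta_{ni})\quad\text{for every }n\in\omega.
\]
The intervals are allowed to be empty or singletons.
\end{definition}

\begin{lemma}\label{lemblocks}
Assume that:
\begin{enumerate}
\item[$(\aleph)$] $\kappa$ is a strong partition cardinal.
\item[$(\beth)$] $\UU_n$ is a measure over $\kappa$ and $\lambda_n=j_{\UU_n}(\kappa)$, for every $n\in\omega$.
\item[$(\gimel)$] $\gamma$ and $\theta_n$ are ordinals with $0<\gamma\leq\theta_n<\lambda_n$, for every $n\in\omega$.
\end{enumerate}
Then for every $d:\prod_{n}[\lambda_n]^\gamma\rightarrow 2$ there are sets $H_n\in[\lambda_n]^{\theta_n}$ such that $d$ is constant on the simple sequences in $\prod_{n}[H_n]^\gamma$.
\end{lemma}

\par\noindent\emph{Proof}. \newline
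Choose $g_n,h_n:\kappa\rightarrow\kappa$ with $[g_n]_{\UU_n}=\gamma$ and $[h_n]_{\UU_n}=\theta_n$.
We may assume that $0<g_n(\alpha)\leq h_n(\alpha)$ for every $\alpha$, by resetting both values to $1$ on the $\UU_n$-null set where this fails.

Order the pairs $(\alpha,n)\in\kappa\times\omega$ lexicographically.
This ordering has type $\kappa$, and since $\kappa$ is regular, the sum of the ordinals $g_n(\alpha)$ along it is $\kappa$.
Hence every $Y\in[\kappa]^\kappa$ splits in exactly one way into consecutive blocks $Y^n_\alpha$, arranged in this order, with $\otp(Y^n_\alpha)=g_n(\alpha)$.
Let $Y^n=(Y^n_\alpha:\alpha\in\kappa)$.
By \eqref{eq:otp} we have $Y^n/\UU_n\in[\lambda_n]^\gamma$, so we can define
\[
P(Y)=d\bigl((Y^n/\UU_n:n\in\omega)\bigr).
\]
Fix $K\in[\kappa]^\kappa$ such that $P$ is constant on $[K]^\kappa$.
Split $K$ in the same manner into consecutive blocks $B^n_\alpha$, this time with $\otp(B^n_\alpha)=h_n(\alpha)$, and let $H_n=B^n/\UU_n$.
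By \eqref{eq:otp}, $\otp(H_n)=\theta_n$.

Suppose that $\bar{x}\in\prod_n[H_n]^\gamma$ is simple.
Choose functions $p_{ni},q_{ni}$ which represent the endpoints $\xi_{ni},\eta_{ni}$ modulo $\UU_n$, and let
\[
b^n_\alpha=B^n_\alpha\cap\bigcup_{i\in\omega}[p_{ni}(\alpha),q_{ni}(\alpha)).
\]
Since $\UU_n$ is a $\sigma$-complete ultrafilter, a function lies almost everywhere in this union of intervals iff there is one $i$ such that it lies almost everywhere in the $i$th interval.
Thus $b^n/\UU_n=x_n$.
As $\otp(x_n)=\gamma$, it follows from \eqref{eq:otp} that $\otp(b^n_\alpha)=g_n(\alpha)$ for $\UU_n$-almost every $\alpha$.
For the other $\alpha$, replace $b^n_\alpha$ by the first $g_n(\alpha)$ elements of $B^n_\alpha$.
This does not change $b^n/\UU_n$.

Let $Y=\bigcup_{\alpha,n}b^n_\alpha\in[K]^\kappa$.
Each $b^n_\alpha$ is a subset of $B^n_\alpha$ of order type $g_n(\alpha)$, so $Y^n_\alpha=b^n_\alpha$ for all $\alpha$ and $n$.
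Therefore $d(\bar{x})=P(Y)=P(K)$, which does not depend on $\bar{x}$.

\hfill \qedref{lemblocks}

\section{Magidority of Kleinberg limits}\label{sec:magidority}

In this section we show that an increasing $\omega$-sequence of ultrapowers of $\kappa$ has a Magidor limit, and then we specialize to the Kleinberg sequence.

\begin{proposition}\label{proplimit}
Assume that:
\begin{enumerate}
\item[$(\aleph)$] $\kappa$ is a strong partition cardinal.
\item[$(\beth)$] $\UU_n$ is a measure over $\kappa$ and $\lambda_n=j_{\UU_n}(\kappa)$, for every $n\in\omega$.
\item[$(\gimel)$] $(\lambda_n:n\in\omega)$ is a strictly increasing sequence of cardinals.
\end{enumerate}
Then $\lambda=\bigcup_{n\in\omega}\lambda_n$ is Magidor.
\end{proposition}

\par\noindent\emph{Proof}. \newline
Since $\lambda_0\geq\kappa\geq\omega_1$, we have $\lambda_2\geq\omega_3$.
Drop the first three measures and renumber, and let $\mu_n$ be the term which precedes $\lambda_n$ in the original list.
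Then $\omega_3\leq\mu_n<\lambda_n$, and the cardinals $\mu_n$ increase to $\lambda$.
Fix a coloring $c:[\lambda]^{\bd}\rightarrow\lambda$.

Given $\bar{x}\in\prod_n[\lambda_n]^{\omega_1}$, call a set $a\in[\lambda]^{\bd}$ \emph{initial in} $\bar{x}$ iff $a=a_0\cup\dots\cup a_k$ for some $k\in\omega$, where each $a_n$ is a proper (possibly empty) initial segment of $x_n$.
Such a set is determined by the finite sequence of countable ordinals $(\otp(a_n):n\leq k)$, so there are at most $\aleph_1$ of them.
Hence the least omitted color
\[
\delta(\bar{x})=\min\bigl(\lambda\setminus\{c(a):a\text{ is initial in }\bar{x}\}\bigr)
\]
is below $\omega_2$.

Define $d:\prod_n[\lambda_n]^{\omega_1+\omega_1}\rightarrow 2$ as follows.
Given $\bar{w}$, split each $w_n$ into a lower half $x_n$ and an upper half $y_n$, both of order type $\omega_1$, and let
\[
d(\bar{w})=0\quad\text{iff}\quad\delta(\bar{x})=\delta(\bar{y}).
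\]
Apply Lemma \ref{lemblocks} to $d$ with $\theta_n=\mu_n+\mu_n+\omega_3<\lambda_n$, and obtain sets $H_n$.
Skip the first $\mu_n$ elements of $H_n$, and let $A_n$ consist of the next $\mu_n$ elements.
Cut the rest of $H_n$ into consecutive intervals $z^\xi_n$, for $\xi<\omega_3$, each of order type $\omega_1$.
Write $\bar{z}^\xi=(z^\xi_n:n\in\omega)$.

There is no injection from $\omega_3$ into $\omega_2$, so $\delta(\bar{z}^\xi)=\delta(\bar{z}^\eta)$ for some $\xi<\eta<\omega_3$.
The sequence $(z^\xi_n\cup z^\eta_n:n\in\omega)$ is simple and its $d$-color is $0$.
Consequently, every simple sequence in $\prod_n[H_n]^{\omega_1+\omega_1}$ has $d$-color $0$.

The set $A=\bigcup_{n\in\omega}A_n$ has size $\lambda$, and we claim that $c$ omits the color $\delta(\bar{z}^1)$ on $[A]^{\bd}$.
Let $a\in[A]^{\bd}$, and for every $n\in\omega$ put
\[
x_n=(a\cap A_n)\cup z^0_n.
\]
The set $a\cap A_n$ is countable and lies below $z^0_n$, so $\otp(x_n)=\omega_1$.
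Since $a$ is bounded in $\lambda$ and $\min(A_n)\geq\mu_n$, only finitely many $A_n$ meet $a$.
Hence $a$ is initial in $\bar{x}$.
The sequence $(x_n\cup z^1_n:n\in\omega)$ is simple, because its $n$th term consists of the interval $z^0_n\cup z^1_n$ of $H_n$ and of points from the one countable set $a$.
Its $d$-color is therefore $0$, and we conclude that
\[
c(a)\neq\delta(\bar{x})=\delta(\bar{z}^1).
\]

\hfill \qedref{proplimit}

We now recall the Kleinberg sequence, as defined in \cite[Section 3]{BG25} following \cite{Kle77}.
Let $\UU$ be a normal measure over the strong partition cardinal $\kappa$, for instance the $\omega$-club filter.
The product measures $\UU^n$ over the sets $\kappa^n$ of $n$-tuples are given by $\UU^1=\UU$ and
\[
X\in\UU^{n+1}\quad\text{iff}\quad\{s\in\kappa^n:\{\alpha\in\kappa:s^\frown\alpha\in X\}\in\UU\}\in\UU^n.
\]
One lets $\kappa_1=\kappa$, and for $n\geq 1$ one lets $\kappa_{n+1}$ be the order type of the well-ordering ${}^{\kappa^n}\kappa/\UU^n$.
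The $\kappa_n$ form a strictly increasing sequence of cardinals; this classical fact is reproved in Remark \ref{remcardinals}.
Their limit is denoted by $\kappa_\omega$.

\begin{theorem}\label{thmmain}
Let $\kappa>\aleph_0$ be a strong partition cardinal, and let $\kappa_\omega$ be the limit of its Kleinberg sequence.
\begin{enumerate}
\item[$(\aleph)$] $\kappa_\omega$ is Magidor, and hence also $\omega$-Magidor.
\item[$(\beth)$] In particular, $\mathsf{AD}$ implies that $\aleph_\omega$ is Magidor.
\end{enumerate}
\end{theorem}

\par\noindent\emph{Proof}. \newline
The canonical bijection between $\kappa^n$ and $\kappa$ turns $\UU^n$ into a measure over $\kappa$ whose ultrapower of $\kappa$ has order type $\kappa_{n+1}$.
So $\kappa_\omega$ is Magidor by Proposition \ref{proplimit}.
For $\omega$-Magidority, extend a given coloring of the bounded sets of order type $\omega$ to all of $[\kappa_\omega]^{\bd}$ by assigning $0$ to the other sets.
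A color omitted by the extension is omitted by the given coloring.

Part $(\beth)$ is the case $\kappa=\aleph_1$.
Here we use, as does \cite{BG25}, the classical facts that under \textsf{AD} the cardinal $\aleph_1$ is a strong partition cardinal and its Kleinberg sequence is $\kappa_n=\aleph_n$ (see \cite{Kle77} and \cite{Jac10}).

\hfill \qedref{thmmain}

\begin{remark}\label{remcardinals}
For completeness, we verify that the $\kappa_n$ are strictly increasing cardinals.

A function $f$ from $\kappa^n$ to $\kappa$ (a constant, if $n=0$) gives rise to the function $s^\frown\alpha\mapsto f(s)$ on $\kappa^{n+1}$.
The latter is $\UU^{n+1}$-almost everywhere below $s^\frown\alpha\mapsto\alpha$, since $\UU$ contains the end-segments of $\kappa$.
This yields an order-preserving map from $\kappa_{n+1}$ into an ordinal below $\kappa_{n+2}$, so $\kappa_{n+1}<\kappa_{n+2}$.

The fact that $\lambda=j_{\mathscr{W}}(\kappa)$ is a cardinal, for any measure $\mathscr{W}$ over $\kappa$, is due to Martin.
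Suppose that $\pi:\lambda\rightarrow\rho$ is injective, where $\rho<\lambda$.
Then $\rho$ is infinite, and $\rho+1<\lambda$ because the ultrapower has no last element.
Apply Lemma \ref{lemblocks} with $\UU_n=\mathscr{W}$, $\gamma=2$ and $\theta_n=\rho+1$, coloring $\bar{x}$ according to whether $\pi$ is increasing on the pair $x_0$.
Every sequence in $\prod_n[H_n]^2$ is simple, so $\pi$ is strictly monotone on $H_0$.
It cannot be decreasing since $H_0$ is infinite, and it cannot be increasing since $\otp(H_0)>\rho$.
\end{remark}

Countable choice entered only through the representing functions in Lemma \ref{lemblocks}.
We end by asking whether it can be dispensed with.

\begin{question}\label{qzf}
Is Proposition \ref{proplimit} provable in $\mathsf{ZF}$ alone?
\end{question}

\begin{thebibliography}{Kan03}

\bibitem[BG25]{BG25}
Omer Ben-Neria and Shimon Garti.
\newblock J\'onsson and Magidor filters.
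\newblock Preprint, arXiv:2503.13744, 2025.

\bibitem[Cha20]{Cha20}
William Chan.
\newblock An introduction to combinatorics of determinacy.
\newblock arXiv:1906.04344, version of May 2020.

\bibitem[Gar26]{Gar26}
Shimon Garti.
\newblock J\'onsson cardinals, Magidor cardinals, and the number of omitted colors.
\newblock Preprint, arXiv:2610.34189, 2026.

\bibitem[GH18]{GH18}
Shimon Garti and Yair Hayut.
\newblock Magidor cardinals.
\newblock {\em J. Math. Soc. Japan}, 70(1):1--23, 2018.

\bibitem[Jac10]{Jac10}
Steve Jackson.
\newblock Structural consequences of AD.
\newblock In {\em Handbook of Set Theory}, pages 1753--1876. Springer, Dordrecht, 2010.

\bibitem[Kan03]{Kan03}
Akihiro Kanamori.
\newblock {\em The Higher Infinite}.
\newblock Springer Monographs in Mathematics. Springer, Berlin, second edition, 2003.

\bibitem[Kle77]{Kle77}
Eugene M. Kleinberg.
\newblock {\em Infinitary Combinatorics and the Axiom of Determinateness}.
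\newblock Lecture Notes in Mathematics, vol.~612. Springer, Berlin, 1977.

\end{thebibliography}

\end{document}
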